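# Global optimality of the Skyrme crystal in Gross-Neveu and 't Hooft models near the chiral limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the energy of baryonic matter in the large $N$ chiral Gross-Neveu and 't Hooft models. They hold for Hartree-Fock states of arbitrary shape and period, and they match the variational upper bounds of Schön and Thies. In the chiral limit, the chiral spiral is the unique ground state at every density and obeys a quantitative stability estimate. For small bare quark masses, the sine-Gordon kink crystal gives the ground state energy with a relative error $O(m_\pi)$, uniformly from zero to infinite density. The asymptotic baryon mass and density modulation follow. The required properties of the 't Hooft vacuum are proved as well.

## 1) Introduction

Crystalline phases of dense matter are usually found by trying a spatial pattern and showing that it beats the homogeneous phase. This yields an upper bound on the energy. To identify the ground state one also needs a lower bound valid for all competing patterns, and such bounds are scarce even in model field theories.

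Here we consider the chiral Gross-Neveu model [1] and the 't Hooft model [2] at large $N$. Building on the baryons of Salcedo, Levit and Negele [3], Schön and Thies [4] described matter of baryon density $p_f/\pi$ by a local chiral rotation of the vacuum. For massless quarks they found a Hartree-Fock solution, the chiral spiral, with energy density $p_f^2/2\pi$ per color. For light quarks their ansatz gave a sine-Gordon kink crystal, whose validity they supported by plausibility arguments.

Much evidence for this picture has accumulated since. In the Gross-Neveu model, Başar, Dunne and Thies [5] showed that the spiral is preferred within a four-parameter family of exact crystal solutions. Ciccone, Di Pietro and Serone [6] used bosonization to show that spiral order persists at finite $N$. The massive baryon has been computed by derivative expansion and numerically [7]. In the 't Hooft model, Bringoltz [8] minimized the lattice energy numerically without an ansatz and found close agreement with the kink crystal. Recent work treats two-color QCD$_2$ [9] and the non-chiral Gross-Neveu model [10]. To our knowledge, a matching lower bound over all Hartree-Fock states has not been given for either of our models.

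We start from the observation that, in both models, the energy of an arbitrary Slater determinant is exactly a non-negative quadratic form in its deviation from the vacuum. Let $\mathcal E$ be the energy density per color relative to the vacuum, and $\varepsilon(p_f)$ its infimum at mean baryon density $p_f/\pi$. In the chiral limit we prove

$$\mathcal E\ \ge\ \frac{p_f^2}{2\pi},\qquad\text{with equality only for the chiral spiral.}\tag{1}$$

For sufficiently small bare mass and all $p_f>0$ we prove

$$|\varepsilon(p_f)-\varepsilon_{\rm SG}(p_f)|\ \le\ C\,m_\pi^2\,p_f(1+p_f).\tag{2}$$

Here $\varepsilon_{\rm SG}$ is the energy density of the kink crystal, $m_\pi$ is the lowest order pion mass, and the dynamical scale has been set to one. The constant $C$ depends on neither mass nor density.

Several tools are borrowed. Identities for pairs of projectors underlie the stability proofs for the Hartree-Fock vacuum of QED [11]. The ground state representation of a nonlocal operator is taken from Ref. [12]. The response of the energy to a local chiral rotation is the familiar Schwinger term [3,13], and Sect. 5 uses Bogomolny's completion of the square [14]. The new steps are the positivity proof for the confining interaction, the extraction of a chiral angle from an arbitrary state, and the uniform treatment of the quark mass.

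As in Refs. [3,4], we work at zero temperature and take the color independent Hartree-Fock functional as the definition of the $N=\infty$ theory. States live on the infinite line. They have an arbitrary period $L$ containing an arbitrary integer number of baryons, and no constant below depends on $L$.

Sections 2 and 3 derive the quadratic form for the two models. Section 4 treats the chiral limit and Sect. 5 the massive case. We conclude in Sect. 6. The appendix constructs the 't Hooft vacuum.

## 2) Chiral Gross-Neveu model: Energy of an arbitrary state

We first fix notation common to both models. We take $\gamma^0=\sigma_1$ and $\gamma_5=\sigma_3$, and write $|A|^2={\rm tr}A^\dagger A$ and $\int_p=\int dp/2\pi$. Brackets $\langle\cdot\rangle$ denote the average over the position $y$. For a periodic operator with kernel $X(x,y)$, define

$$X(y;p)=\int dz\,e^{-ipz}X(y+z,y),\qquad \tau(X)=\Big\langle\int_p{\rm tr}\,X(y;p)\Big\rangle,\qquad \|X\|^2=\Big\langle\int_p|X(y;p)|^2\Big\rangle.\tag{3}$$

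Thus $\tau$ is the trace per unit length. It is cyclic, and $\|X\|^2=\tau(X^\dagger X)$. We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of state, density and bare mass $m$. The ultraviolet cutoff is $f(p)=e^{-p^2/\Lambda^2}$, and "lim" means $\Lambda\to\infty$.

For a $2\times2$ matrix $\Phi$, put

$$\rho^\Phi(p)=\tfrac12\left[1-c(p)\sigma_3-s(p)\Phi\right],\qquad s=\sin\theta,\quad c=\cos\theta,\tag{4}$$

where $\theta(p)$ is the Bogoliubov angle in the chiral limit. The corresponding vacuum is $\rho_0=\rho^{\sigma_1}$.

A *state* is a periodic density matrix $\rho=\rho^\dagger=\rho^2$ whose deviation $Q$ from the vacuum satisfies $\|Q\|<\infty$. It need not solve the Hartree-Fock equation. For two projectors $\rho$ and $P$, multiplying out gives

$$(1-2P)R+R(1-2P)=2R^2,\qquad R=\rho-P.\tag{5}$$

In the Gross-Neveu model we set the physical fermion mass to one. The vacuum is then $\rho_0$ for every bare mass, with $\omega=\sqrt{1+p^2}$, $s=1/\omega$ and $c=p/\omega$. A state also carries a mean field $\Phi(y)$, a periodic, Hermitian, off-diagonal matrix with $\langle|\Phi|^2\rangle<\infty$. We vary it independently of $\rho$. The energy is

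$$\mathcal E=\lim\left\{\Big\langle {\rm Re}\int_p f\,{\rm tr}\big[(\sigma_3p+\Phi)\rho(y;p)\big]+\frac{|\Phi-m\sigma_1|^2}{4Ng^2}\Big\rangle-(\text{value at }\rho_0,\ \Phi=\sigma_1)\right\},\tag{6}$$

with the usual renormalization conditions [7]

$$\frac1{Ng^2}=\int_p\frac f\omega+\frac\gamma\pi,\qquad \frac m{Ng^2}=\frac\gamma\pi .\tag{7}$$

The chiral limit is $\gamma=0$.

Decompose the deviation from the vacuum as

$$Q(y;p)=s(p)A(y)+r(y;p),\qquad A=\tfrac12(\sigma_1-\Phi),\tag{8}$$

so that $r(y;p)=\rho(y;p)-\rho^{\Phi(y)}(p)$. Since $\sigma_3p+\sigma_1=\omega(1-2\rho_0)$, Eq. (5) gives $\tau[f(\sigma_3p+\sigma_1)Q]=\langle\int_pf\omega|Q|^2\rangle$. By Eq. (7), the terms linear in $A$ and independent of $Q$ cancel. The braces in Eq. (6) therefore equal

$$\Big\langle\int_pf\Big(\omega|Q|^2-2\,{\rm Re}\,{\rm tr}\,AQ+\frac{|A|^2}\omega\Big)+\frac\gamma\pi|A|^2\Big\rangle .$$

The integrand is a complete square, and we obtain

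$$\mathcal E=\mathcal E_0+\frac{m_\pi^2}{4\pi}\langle|A|^2\rangle,\qquad \mathcal E_0=\Big\langle\int_p\omega|r|^2\Big\rangle\ \ge\ \|r\|^2,\qquad m_\pi^2\equiv4\gamma .\tag{9}$$

Here $\mathcal E_0$ is the energy in the chiral limit.

## 3) 't Hooft model: Energy of an arbitrary state

We use units in which $Ng^2=8$. The axial gauge Hartree-Fock energy [3,4] is then the kinetic term plus $\langle\int dz\,|z|\,|\rho(y+z,y)|^2\rangle$. In momentum space, multiplication by $|z|$ is the operator

$$(\Gamma\varphi)(p)=\frac1\pi\,{\rm P}\!\!\int dq\,\frac{\varphi(p)-\varphi(q)}{(p-q)^2}.\tag{10}$$

The vacuum at bare mass $m$ is $\rho_m=\frac12(1-c_m\sigma_3-s_m\sigma_1)$, with Bogoliubov angle $\theta_m$. The gap equation of Bars and Green [15] can be written as

$$h_ms_m=m,\qquad h_mc_m=p,\qquad h_m\equiv\omega_m(p)+\Gamma,\tag{11}$$

where $\omega_m$ is the infrared finite part of the quark energy.

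In the appendix we construct, for $0\le m\le1$, a solution that decreases from $\pi$ to $0$ and obeys $\theta_m(-p)=\pi-\theta_m(p)$. With $\|\varphi\|_{H^1}^2=\|\varphi\|_2^2+\|\varphi'\|_2^2$, it satisfies

$$0<s_m\lesssim\frac1{1+|p|},\qquad \big|\omega_m-|p|\big|\lesssim1,\qquad\|\theta_m'\|_{H^1}\lesssim1,\qquad ps_0\in L^2,\tag{12}$$

$$\|\theta_m-\theta_0\|_{H^1}+\sup_p|\omega_m-\omega_0|\lesssim m.\tag{13}$$

With $Q=\rho-\rho_m$, the energy relative to this vacuum is

$$\mathcal E=\lim\tau\big[f(\sigma_3p+m\sigma_1)Q\big]+\Big\langle\int dz\,|z|\big(|\rho(y+z,y)|^2-|\rho_m(z)|^2\big)\Big\rangle .\tag{14}$$

By Eq. (11), the coefficient of the term linear in $Q$ is

$$\sigma_3p+m\sigma_1+2\Gamma\rho_m=\omega_m(1-2\rho_m).$$

Inserting $f$ in the Coulomb part of this term is harmless because $\Gamma\rho_m\in L^2$. Equation (5) turns the linear term into $\langle\int_p\omega_m|Q|^2\rangle$. Adding the quadratic Coulomb term gives the exact formula

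$$\mathcal E=\big\langle(Q,h_mQ)\big\rangle .\tag{15}$$

Here $(X,Y)=\int_p{\rm tr}X^\dagger Y$, and the scalar operator $h_m$ acts on the $p$-dependence of $Q(y;p)$.

The function $\omega_m$ need not be positive, but the operator $h_m$ is. This follows from $h_ms_m=m$ and $s_m>0$ by the ground state representation [12]. For smooth, compactly supported $\varphi=s_m\psi$ one has

$$|\varphi(p)-\varphi(q)|^2=s_m(p)s_m(q)|\psi(p)-\psi(q)|^2+\big[s_m(p)-s_m(q)\big]\Big[\frac{|\varphi(p)|^2}{s_m(p)}-\frac{|\varphi(q)|^2}{s_m(q)}\Big].$$

Dividing by $(p-q)^2$, integrating and using Eq. (11) yields

$$(\varphi,h_m\varphi)=m\int_p\frac{|\varphi|^2}{s_m}+\int_p\int_q s_m(p)s_m(q)\frac{|\psi(p)-\psi(q)|^2}{(p-q)^2}.\tag{16}$$

By Fatou's lemma, this holds with "$\ge$" for every $\varphi$ of finite energy. Hence $\mathcal E\ge0$: no state, homogeneous or not, lies below the Bars-Green vacuum.

At $m=0$, Eq. (16) shows that $s=s_0$ is the only zero mode of $h_0$. The spectrum is discrete, because $h_0$ differs from $|p|+|z|$ by a bounded operator. There is therefore a gap above the zero mode.

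For a state of the massless model, we now *define* $A(y)$, and with it $\Phi(y)$, by Eq. (8) and the condition $\int_p s\,r(y;p)=0$. This $\Phi$ is a general complex matrix. The gap and the bound $h_0\ge|p|+\Gamma-C$ imply

$$\|r\|^2\le\|r\|_*^2\lesssim\mathcal E_0,\qquad \|X\|_*^2\equiv\big\langle(X,(1+|p|+\Gamma)X)\big\rangle .\tag{17}$$

## 4) Baryonic matter in the chiral limit

Both models can now be treated together. In each of them $\|r\|^2\lesssim\mathcal E_0$, the functions $s$ and $\theta'$ are square integrable, and $c-{\rm sgn}\,p$ is integrable.

By a chiral angle we mean a smooth function with $\chi(y+L)-\chi(y)\in\pi\mathbb Z$. The trial states of Refs. [3,4] are

$$\rho_\chi=e^{i\chi\sigma_3}\rho_0\,e^{-i\chi\sigma_3},\qquad\Phi_\chi=e^{i\chi\sigma_3}\sigma_1e^{-i\chi\sigma_3}.\tag{18}$$

Their kernel is $\rho_\chi(y+z,y)=e^{i\sigma_3[\chi(y+z)-\chi(y)]}\rho^{\Phi_\chi(y)}(z)$. We have $\langle|\chi(y+z)-\chi(y)|^2\rangle\le z^2\langle\chi'^2\rangle$, and $\int dz\,z^2|\rho_0(z)|^2=\frac12\int_p\theta'^2$ is finite. The same estimate applies to any smooth periodic function $W$, so

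$$\|\rho_\chi-\rho^{\Phi_\chi}\|^2\lesssim\langle\chi'^2\rangle,\qquad\|[W,\rho_\chi]\|^2\lesssim\langle W'^2\rangle .\tag{19}$$

**Baryon density.** The density $n(y)$ of a general state is defined by

$$\langle Wn\rangle=\lim\tau(WfQ),\qquad\langle n\rangle=p_f/\pi .\tag{20}$$

To see that the limit exists, let $P=\rho_\chi$ and $R=\rho-P$, and split $R$ into blocks with respect to $P$. By Eq. (5), the diagonal blocks are $(1-P)R^2(1-P)$ and $-PR^2P$. Their trace norms add up to $\|R\|^2$. The off-diagonal blocks are paired with those of $[Wf,P]$, which converges to $[W,P]$ in the norm (3). Hence

$$|\lim\tau(WfR)|\le\sup|W|\,\|R\|^2+\|[W,P]\|\,\|R\| .\tag{21}$$

The limit is the same for any uniformly bounded, square integrable cutoff tending pointwise to one. The case $\chi=0$ justifies Eq. (20), and the argument also applies with $P=\rho_m$.

**Local chiral rotations.** Let $U=e^{i\eta\sigma_3}$, with $\eta$ a chiral angle. Replace $\rho$ by $U\rho U^\dagger$, and in the Gross-Neveu model replace $\Phi$ by $U\Phi U^\dagger$. By Eq. (19) the result is again a state.

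Put $\delta=\eta(y+z)-\eta(y)$, and let $\hat f(z)$ be the kernel of $f$. The regularized density and kinetic energy change by

$$\int dz\,\hat f\,{\rm tr}\big[(e^{i\sigma_3\delta}-1)(\rho_0+Q)\big]\quad\text{and}\quad\int dz\,i\hat f'\,{\rm tr}\big[\sigma_3(e^{i\sigma_3\delta}-1)(\rho_0+Q)\big].\tag{22}$$

For small $z\ne0$, the diagonal part of $\rho_0(z)$ is $-i\sigma_3/2\pi z+o(1)$. The two $\rho_0$ terms thus tend to $\eta'/\pi$ and $\eta'^2/2\pi$.

In the $Q$ terms, $z\hat f$ and $z^2\hat f'$ tend to zero in $L^2$. Only $-\eta'\int dz\,z\hat f'\,{\rm tr}\,Q$ in the second expression survives. Since $-z\hat f'$ is the kernel of the cutoff $(pf)'$, its average tends to $\langle\eta'n\rangle$.

The Coulomb term in Eq. (14) is pointwise invariant. The change of the term ${\rm tr}\,\Phi\rho$ in Eq. (6) is $O(\|z\hat f\|_2)$, because $\Phi$ and the off-diagonal part of $\rho$ are square integrable. It vanishes in the limit. We recover the Schwinger term for a general state,

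$$n\to n+\frac{\eta'}\pi,\qquad\mathcal E_0\to\mathcal E_0+\langle\eta'n\rangle+\frac{\langle\eta'^2\rangle}{2\pi}.\tag{23}$$

The rotated energy is non-negative by Sects. 2 and 3. Choose for $-\eta'/\pi$ the partial Fourier sums of $n$, which is allowed because $L\langle n\rangle$ is an integer. It follows that $n$ is square integrable and

$$\mathcal E_0\ge\frac\pi2\langle n^2\rangle .\tag{24}$$

**The chiral angle of an arbitrary state.** We next show that every state of finite energy admits a chiral angle $\chi$ such that

$$\langle\chi'^2\rangle+\langle|\Phi-\Phi_\chi|^2\rangle+\|\rho-\rho_\chi\|^2\ \lesssim\ \|r\|^2\ \lesssim\ \mathcal E_0 .\tag{25}$$

No smallness is assumed. Hermiticity of $\rho$ will force $\Phi$ to vary slowly, and $\rho^2=\rho$ will force it towards the chiral circle $\{\Phi_\chi\}$.

The kernel $\hat s(z)$ is bounded below by a positive constant on some interval $|z|\le2\ell$. In the 't Hooft model this holds because $s$ is positive and integrable. In the Gross-Neveu model $\hat s=K_0(|z|)/\pi$.

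Replacing $L$ by a multiple if necessary, divide the period into equal cells $I$ of length between $\ell/2$ and $\ell$. Put $d_I=\int_Idy\int_p|r|^2$. The condition $\rho(x,y)=\rho(y,x)^\dagger$ reads

$$\tfrac12\hat s(x-y)\big[\Phi(y)-\Phi(x)^\dagger\big]=r(x,y)-r(y,x)^\dagger .\tag{26}$$

Square this and integrate over equal or adjacent cells $I,J$. If $b_I$ is the Hermitian part of the mean of $\Phi$ over $I$, Jensen's inequality gives

$$\int_Idy\,|\Phi-b_I|^2\lesssim d_I,\qquad|b_I-b_J|^2\lesssim d_I+d_J .\tag{27}$$

Fix a cell, write $b=b_I$, and let $1_I$ be the projector onto the cell. The operator $X=(\rho-\rho^b)1_I$ has Hilbert-Schmidt norm $\lesssim d_I^{1/2}$ and operator norm $\lesssim1+|b|$. From $\rho^2=\rho$ we get

$$1_I\big[(\rho^b)^2-\rho^b\big]1_I=1_IX-1_I\rho X-X^\dagger\rho1_I+X^\dagger X .\tag{28}$$

The right side has Hilbert-Schmidt norm $\lesssim(1+|b|)d_I^{1/2}$. On the left side,

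$$(\rho^b)^2-\rho^b=\tfrac14\big[cs\,\{\sigma_3,b\}+s^2(b^2-1)\big].$$

The kernels of $cs$ and $s^2$ are antisymmetric and symmetric respectively, hence orthogonal on $I\times I$. Neither vanishes there, since $pcs\ge0$ and $s^2$ have positive expectation values in any nonzero smooth function supported in $I$. Therefore

$$|\{\sigma_3,b\}|+|b^2-1|\lesssim(1+|b|)\,d_I^{1/2}.$$

This puts $b$ within a distance $\lesssim d_I^{1/2}$ of the chiral circle. For large $|b|$, use $|b^2-1|\gtrsim|b|^2$. For bounded $|b|$, the anticommutator controls the diagonal part of $b$. The off-diagonal part is $t\Phi_\chi$ with $t\ge0$, and $|t-1|\le|t^2-1|\lesssim d_I^{1/2}$.

We can thus choose angles $\chi_I$, periodic modulo $\pi$, with $|b_I-\Phi_{\chi_I}|^2\lesssim d_I$ and with neighbors differing by at most $\pi/2$. Since $|\Phi_{\chi_I}-\Phi_{\chi_J}|^2=8\sin^2(\chi_I-\chi_J)$, Eq. (27) gives $|\chi_I-\chi_J|^2\lesssim d_I+d_J$. Smooth interpolation and summation over the cells bound the first two terms in Eq. (25). The third then follows from Eqs. (8) and (19).

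**The ground state.** Take any state of mean density $p_f/\pi$ and rotate it with $\eta=-p_fy$. By Eq. (23), its energy becomes $\mathcal E_0-p_f^2/2\pi$. Apply Eq. (25) to the rotated state and rotate back. This gives a chiral angle $\chi$ with

$$\mathcal E_0-\frac{p_f^2}{2\pi}\ \gtrsim\ \big\langle(\chi'-p_f)^2\big\rangle+\|\rho-\rho_\chi\|^2 .\tag{29}$$

The right side vanishes only if $\rho=\rho_\chi$ with $\chi=p_fy+{\rm const}$, which is the chiral spiral. By Eq. (23), this state has energy $p_f^2/2\pi$. This proves Eq. (1), with Eq. (29) as the stability estimate.

## 5) Small bare quark masses

We first recall the kink crystal [4,16] in a convenient form. Let $0<m_\pi\le1$, and fix $a>0$ by

$$w(\chi)=\sqrt{a^2+m_\pi^2\sin^2\chi},\qquad\frac1\pi\int_0^\pi\frac{d\chi}{w(\chi)}=\frac1{p_f}.\tag{30}$$

The crystal solves $\chi'=w(\chi)$. With $\bar w=\frac1\pi\int_0^\pi w\,d\chi$, its energy density is

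$$\varepsilon_{\rm SG}=\frac1{2\pi}\big\langle\chi'^2+m_\pi^2\sin^2\chi\big\rangle=\frac{p_f\bar w}\pi-\frac{a^2}{2\pi}.\tag{31}$$

In terms of the elliptic modulus $k=m_\pi/\sqrt{a^2+m_\pi^2}$, one has $2k\mathbf K(k)=\pi m_\pi/p_f$ and $\bar w=2m_\pi\mathbf E(k)/\pi k$, as in Ref. [4].

We abbreviate the size of the energy and of the claimed error by

$$S=p_f(p_f+m_\pi),\qquad D=m_\pi^2\,p_f(1+p_f).$$

Equation (30) implies $a\le p_f\le\sqrt{a^2+m_\pi^2}$. Consequently

$$\varepsilon_{\rm SG}\le\frac S\pi,\qquad|w-\bar w|,\ \Big|\frac{dw}{d\chi}\Big|\ \le\ \frac{m_\pi^2}{\sqrt{a^2+m_\pi^2}}\ \le\ \frac{2m_\pi^2}{p_f+m_\pi}.\tag{32}$$

**A common functional.** In both models, consider the following functional on the states of the chiral limit:

$$F=\mathcal E_0+\frac{m_\pi^2}{4\pi}\alpha^2,\qquad\alpha^2=\langle|A|^2\rangle .\tag{33}$$

In the Gross-Neveu model it is the exact energy, by Eq. (9).

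Let a state have mean density $p_f/\pi$ and $F\lesssim S$, and take $\chi$ from Eq. (25). We have $\alpha\lesssim F^{1/2}/m_\pi$ by Eq. (33), and $\alpha\lesssim1+F^{1/2}$ by Eq. (25). Using the first bound for $p_f\le m_\pi$ and the second for $p_f\ge m_\pi$ gives

$$m_\pi^2\big(\alpha F^{1/2}+F\big)\lesssim D .\tag{34}$$

Since $\frac14|\sigma_1-\Phi_\chi|^2=2\sin^2\chi$, Eqs. (25) and (34) yield

$$\frac{m_\pi^2}{4\pi}\alpha^2=\frac{m_\pi^2}{2\pi}\langle\sin^2\chi\rangle+O(D).\tag{35}$$

For the upper bound, take $\rho=\rho_\chi$ with $\chi$ the kink crystal. Then $\mathcal E_0=\langle\chi'^2\rangle/2\pi$ by Eq. (23). Moreover $\langle|\Phi-\Phi_\chi|^2\rangle\lesssim\mathcal E_0$, by Eq. (19) in the 't Hooft model and by the choice $\Phi=\Phi_\chi$ in the Gross-Neveu model. Hence $F\lesssim S$, Eq. (35) applies, and $F=\varepsilon_{\rm SG}+O(D)$.

For the lower bound, return to a general state with $F\lesssim S$ and set $W(y)=w(\chi(y))$. Completing the square in Eq. (24) gives

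$$\mathcal E_0\ge\langle Wn\rangle-\frac{a^2}{2\pi}-\frac{m_\pi^2}{2\pi}\langle\sin^2\chi\rangle+\frac1{2\pi}\big\langle(\pi n-W)^2\big\rangle .\tag{36}$$

To evaluate $\langle(W-\bar w)n\rangle$, write $\rho=\rho_\chi+R$. The density of $\rho_\chi$ is $\chi'/\pi$. It contributes nothing, because $(w(\chi)-\bar w)\chi'$ is the derivative of a periodic function. By Eqs. (19), (21), (25) and (32), the contribution of $R$ is at most a constant times

$$\frac{m_\pi^2}{p_f+m_\pi}\Big(\|R\|^2+\langle\chi'^2\rangle^{1/2}\|R\|\Big)\lesssim\frac{m_\pi^2S}{p_f+m_\pi}=m_\pi^2p_f .$$

This step does not assume that the winding number of $\chi$ equals the baryon number. We have shown that

$$\langle Wn\rangle=\frac{p_f\bar w}\pi+O(D).\tag{37}$$

On adding Eqs. (35) and (36), the $\sin^2\chi$ terms cancel and we find

$$F\ \ge\ \varepsilon_{\rm SG}+\frac1{2\pi}\big\langle(\pi n-w(\chi))^2\big\rangle-CD .\tag{38}$$

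States with $F>S$ lie above $\varepsilon_{\rm SG}$ anyway. This proves Eq. (2) for the Gross-Neveu model.

**Reduction of the massive 't Hooft model.** Here we define

$$m_\pi^2=4\pi m\Sigma,\qquad\Sigma=\int_ps_0 ,$$

so that $-N\Sigma$ is the quark condensate in the chiral limit. The massive and massless vacua are related by the unitary matrix

$$T(p)=\exp\big[-\tfrac i2(\theta_m-\theta_0)\sigma_2\big],\qquad T\rho_0T^\dagger=\rho_m .$$

The map $\rho\to T\rho T^\dagger$ is a bijection from the states of the massless model to those of the massive one. It sends $Q=\rho-\rho_0$ to $TQT^\dagger$ and preserves the period and the mean density.

At fixed momentum transfer $P$, this map multiplies the momentum space kernel by $T(p)$ from the left and by $T(p-P)^\dagger$ from the right. Multiplication by an $H^1$ function is bounded on $H^{1/2}$ and on weighted $L^2$ spaces. Equations (13) and (17) therefore give

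$$\|TQT^\dagger-Q\|_*\lesssim m\|Q\|_*\lesssim m\big(\alpha+\mathcal E_0^{1/2}\big).\tag{39}$$

The gap equations imply $(s_0,(\omega_m-\omega_0)s_m)=(s_0,h_ms_m)-(h_0s_0,s_m)=m\Sigma$. By Eq. (13), replacing $s_m$ with $s_0$ changes this by $O(m^2)$. Inserting $Q=s_0A+r$ and using Eq. (13) again, we obtain

$$\big\langle(Q,h_mQ)\big\rangle=\mathcal E_0+m\Sigma\alpha^2+O\big(m^2\alpha^2+m\alpha\mathcal E_0^{1/2}+m\mathcal E_0\big).\tag{40}$$

The first two terms are $F$, and the whole expression is $\lesssim F$.

The form $\langle(X,h_mX)\rangle$ is non-negative and $\lesssim\|X\|_*^2$. Applying the triangle inequality to its square root, with Eqs. (15), (39) and (40), yields

$$\big|\mathcal E[T\rho T^\dagger]-F[\rho]\big|\lesssim m_\pi^2\big(\alpha F^{1/2}+F\big).\tag{41}$$

The right side is $\lesssim m_\pi F$ for every state. For small $m$, the conditions $\mathcal E\lesssim S$ and $F\lesssim S$ are thus equivalent. For such states the right side is $O(D)$ by Eq. (34). The upper and lower bounds for $F$ now prove Eq. (2) for the 't Hooft model.

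The map also changes the local density very little. Since $\|T^\dagger WT-W\|\lesssim m\langle W^2\rangle^{1/2}$, the mean square change of $n$ is $\lesssim m^2\|Q\|^2\lesssim mF\lesssim D$.

**Consequences.** The first expression in Eq. (31) gives $\varepsilon_{\rm SG}\ge\max(p_f^2/2\pi,\,2m_\pi p_f/\pi^2)$. Equation (2) therefore implies

$$\varepsilon(p_f)=\varepsilon_{\rm SG}(p_f)\,\big[1+O(m_\pi)\big]\qquad\text{uniformly in }p_f>0 .$$

As $p_f\to0$ we also have $\pi\varepsilon_{\rm SG}/p_f\le\bar w\to2m_\pi/\pi$. The lowest energy per baryon attainable in any state is thus

$$M_B\equiv N\inf_{p_f>0}\frac{\pi\varepsilon(p_f)}{p_f}=\frac{2Nm_\pi}\pi\big[1+O(m_\pi)\big].\tag{42}$$

No arrangement of baryons undercuts the sine-Gordon kink at leading order.

For $m_\pi\ll p_f\ll1$, Eq. (2) is accurate enough to resolve the mass correction to the free Fermi gas: $\varepsilon-p_f^2/2\pi\simeq m_\pi^2/4\pi$. (The high density expansion in Ref. [4] has $8\pi$ in the denominator. Their elliptic formula gives $4\pi$.)

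The bound also determines the density modulation. Keep $p_f/m_\pi$ fixed as $m_\pi\to0$, and take any state with energy within $O(m_\pi^3)$ of the infimum. Equation (38) gives $\langle(\pi n-w(\chi))^2\rangle=O(m_\pi^3)$. Combining this with Eqs. (24) and (37) yields

$$\frac{\langle n^2\rangle}{\langle n\rangle^2}=\frac{\bar w}{p_f}+O(m_\pi^{1/2})=\frac4{\pi^2}\mathbf K(k)\mathbf E(k)+O(m_\pi^{1/2}).\tag{43}$$

The leading term exceeds one by the Cauchy-Schwarz inequality. Every such state therefore has a non-uniform baryon density, whose variance is asymptotically that of the kink crystal.

## 6) Summary and conclusions

In both models the Hartree-Fock energy is an exact non-negative quadratic form, and in the chiral limit it controls the distance of any state from a chirally modulated vacuum. This turns the ansatz of Refs. [3,4] into a consequence of the dynamics. The chiral spiral is the unique ground state for massless quarks. For light quarks the kink crystal gives the equation of state with an error bounded uniformly in the density, together with the baryon mass and the density modulation.

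We have not evaluated the constants, and we do not claim that the error in Eq. (2) is optimal. The derivative expansion [7] suggests a smaller correction to the baryon mass. At nonzero mass our statements concern the infimum of the energy and all states close to it, and they do not determine the exact period of a minimizer. Heavy quarks, finite temperature and $1/N$ corrections are not covered.

## Appendix: The vacuum of the 't Hooft model

The gap equation has long been solved numerically [17]. Here we prove existence together with Eqs. (12) and (13). We drop the index $m$ where possible and write $\Delta=\theta(p)-\theta(q)$ and $v=ms+pc$.

**Regularized equation.** Replace the kernel $1/\pi(p-q)^2$ of $\Gamma$ by $K=1/\pi[(p-q)^2+\kappa^2]$. The resulting operator $\Gamma_\kappa$ is multiplication by $(1-e^{-\kappa|z|})/\kappa$. For $0<m\le1$, consider the map

$$\theta\mapsto{\rm arccot}\,\frac{p+K*c}{m+K*s}$$

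on non-increasing functions $\theta:\mathbb R\to[0,\pi]$ with $\theta(-p)=\pi-\theta(p)$.

The numerator is odd and increasing. The denominator is even, positive and non-increasing for $p>0$. The map therefore preserves this set, which is convex and compact in $L^1_{\rm loc}$. It is continuous by dominated convergence, so the Schauder-Tychonoff theorem gives a fixed point.

The fixed point is smooth, with $s>0$ and $\theta'=O(1/|p|)$. It solves Eq. (11) with $\Gamma_\kappa$ in place of $\Gamma$, or equivalently

$$ps-mc+\int dq\,K\sin\Delta=0,\qquad\omega=v-\int dq\,K(1-\cos\Delta).\tag{A1}$$

The argument leading to Eq. (16) gives $\omega+\Gamma_\kappa\ge0$.

**Uniform bounds.** Test the first equation in (A1) with a fixed smooth bump translated to $[P,P+1]$, and symmetrize in $p$ and $q$. Monotonicity gives $\int dp\,|\theta(p+t)-\theta(p)|\le\pi|t|$, so the double integral is bounded independently of $P$, $\kappa$ and $m$. Hence $Ps(P+1)\lesssim1$. This means $s\lesssim1/(1+|p|)$, and therefore $|v-|p||\lesssim1$.

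Next test $\omega+\Gamma_\kappa\ge0$ with a fixed bump. This bounds $\int dp\int dq\,K(1-\cos\Delta)$ over any fixed bounded range of $p$. A drop of $\theta$ by $\pi/3$ across an interval of length $\delta$ would, by monotonicity, contribute $\gtrsim\ln[1/(\delta+\kappa)]$. At large $|p|$ such a drop is excluded by the decay of $s$. Thus there is a $\delta_0>0$ such that $|\Delta|\le\pi/3$ whenever $|p-q|\le\delta_0$ and $\kappa\le\delta_0$.

Differentiate the first equation in (A1), multiply by $\varphi=-\theta'\ge0$, and integrate:

$$\int dp\,v\varphi^2+\frac12\iint dp\,dq\,K\cos\Delta\,[\varphi(p)-\varphi(q)]^2=\int dp\,s\varphi=2 .\tag{A2}$$

Here $v\ge0$, and $\cos\Delta\ge\frac12$ for $|p-q|\le\delta_0$. It follows that $(\varphi,\Gamma_\kappa\varphi)\lesssim1+\|\varphi\|_2^2$.

Since $\int dp\,\varphi=\pi$, splitting the Fourier integral at $|z|=Z\le1/\kappa$ gives

$$\|\varphi\|_2^2\lesssim Z+Z^{-1}(\varphi,\Gamma_\kappa\varphi).$$

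A large fixed $Z$ then bounds both quantities uniformly for small $\kappa$.

**Removing the regulator.** Let $\kappa\to0$ along a subsequence. To reach the chiral limit, take $m=\kappa$. The functions $\theta$ converge locally uniformly, and the limit has $\theta'$ bounded in $H^{1/2}\subset L^4$. In particular $|\Delta|\lesssim|p-q|^{3/4}$.

The symmetrized weak form of (A1) passes to the limit by dominated convergence. Differentiating the limiting equation gives

$$(\Gamma+v)\theta'=-s+\frac1\pi\int dq\,\frac{1-\cos\Delta}{(p-q)^2}\big[\theta'(p)-\theta'(q)\big].\tag{A3}$$

The kernel on the right is dominated by an integrable function of $p-q$. The right side is therefore bounded in $L^2$.

We now use the elliptic estimate

$$\|\varphi'\|_2+\|p\varphi\|_2\lesssim\|(\Gamma+|p|)\varphi\|_2+\|\varphi\|_2 .\tag{A4}$$

To obtain it, replace $|z|$ and $|p|$ by $X=\sqrt{1+z^2}$ and $Y=\sqrt{1+p^2}$, which is a bounded change. Then

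$$XY+YX=2Y^{1/2}XY^{1/2}+[Y^{1/2},[Y^{1/2},X]]$$

is bounded below, since the double commutator is a pseudodifferential operator of negative order. This proves (A4) for Schwartz functions. Smooth cutoffs in $p$ and $z$ extend it to all $\varphi$ with finite right side.

Equations (A3) and (A4) give $\|\theta'\|_{H^1}\lesssim1$. Hence $\theta$ is uniformly Lipschitz, Eq. (11) holds pointwise, and $\omega-|p|$ is bounded by (A1). Moreover $ps-mc=s\,\Gamma c-c\,\Gamma s\in L^2$.

At a zero of $s$ we would have $\Gamma s<0$, because $s\ge0$ and $s(0)=1$. This contradicts $\omega s+\Gamma s=m\ge0$, so $s>0$. Equation (12) is proved.

**Mass dependence.** Put

$$\bar\theta=\tfrac12(\theta_m+\theta_0),\qquad\varphi=2\sin\tfrac12(\theta_m-\theta_0),\qquad\mathbf e=(\cos\bar\theta,-\sin\bar\theta).$$

The vectors $\mathbf u_m=(s_m,c_m)$ satisfy $\mathbf u_m-\mathbf u_0=\varphi\mathbf e$ and $\mathbf e\cdot(\mathbf u_m+\mathbf u_0)=0$. From Eq. (11),

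$$(h_m+h_0)(\varphi\mathbf e)=(2m,0)-(\omega_m-\omega_0)(\mathbf u_m+\mathbf u_0).$$

Projecting onto $\mathbf e$ gives

$$G\varphi\equiv\mathbf e\cdot(h_m+h_0)(\varphi\mathbf e)=2m\cos\bar\theta .\tag{A5}$$

Since $\bar\theta$ is uniformly Lipschitz, $G-2(\Gamma+|p|)$ is uniformly bounded on $L^2$.

For odd $\psi$, the function $\psi\sin\bar\theta$ is orthogonal to $s_0$. Positivity of $h_m$ and the gap of $h_0$, which used only Eq. (12), give $(\psi,G\psi)\gtrsim\|\psi\sin\bar\theta\|_2^2$. We also have

$$(\psi,G\psi)\ge\int_p(2|p|-C)|\psi|^2,\qquad\sin\bar\theta\ge\sin\tfrac12\theta_0(|p|)>0.$$

Together these show that $G\gtrsim1$ on odd functions.

Apply this to $\psi=\varphi-mp/(1+p^2)$, which is odd and square integrable. By (A5), $\|G\psi\|_2\lesssim m$. Hence $\|\psi\|_2\lesssim m$, and (A4) gives $\|\varphi\|_{H^1}\lesssim m$. Since $|\theta_m-\theta_0|\le\pi/2$, the same bound holds for $\theta_m-\theta_0$.

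It remains to compare the expressions (A1) for $\omega_m$ and $\omega_0$. The decay of $s$ gives

$$|v_m-v_0|\le m+|p|\max(s_m,s_0)\,|\theta_m-\theta_0|\lesssim m.$$

With $t=|p-q|$, we also have $|\cos\Delta_m-\cos\Delta_0|\lesssim m\min(t^{3/2},1)$, which is integrable against $t^{-2}$. This proves Eq. (13).

## References

[1] D.J. Gross and A. Neveu, Phys. Rev. **D10** (1974) 3235.

[2] G. 't Hooft, Nucl. Phys. **B75** (1974) 461.

[3] L.L. Salcedo, S. Levit, and J.W. Negele, Nucl. Phys. **B361** (1991) 585.

[4] V. Schön and M. Thies, Phys. Rev. **D62** (2000) 096002, hep-th/0003195.

[5] G. Başar, G.V. Dunne, and M. Thies, arXiv:0903.1868.

[6] R. Ciccone, L. Di Pietro, and M. Serone, Phys. Rev. Lett. **129** (2022) 071603; arXiv:2312.13756.

[7] M. Thies and K. Urlichs, hep-th/0502210; C. Boehmer, F. Karbstein, and M. Thies, arXiv:0803.1369.

[8] B. Bringoltz, arXiv:0901.4035.

[9] K. Fujikura and Y. Hidaka, arXiv:2605.17183.

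[10] F. Benini, O. Mamroud, T. Reis, and M. Serone, arXiv:2605.05307.

[11] V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun. Math. Phys. **201** (1999) 445; C. Hainzl, M. Lewin, and J.P. Solovej, math-ph/0503075.

[12] R.L. Frank, E.H. Lieb, and R. Seiringer, J. Amer. Math. Soc. **21** (2008) 925.

[13] D.C. Mattis and E.H. Lieb, J. Math. Phys. **6** (1965) 304; I. Affleck, Nucl. Phys. **B265** (1986) 448.

[14] E.B. Bogomolny, Sov. J. Nucl. Phys. **24** (1976) 449.

[15] I. Bars and M.B. Green, Phys. Rev. **D17** (1978) 537.

[16] K. Takayama and M. Oka, Nucl. Phys. **A551** (1993) 637.

[17] M. Li, L. Wilets, and M.C. Birse, J. Phys. **G13** (1987) 915.
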